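# Non-symmetric Hall–Littlewood duality for Kac–Moody algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Descouens and Lascoux proved that two Yang–Baxter families of $q$-Key polynomials for $GL_n$ are adjoint bases. We extend this to every Kac–Moody root system, with unequal Hecke parameters and general spectral parameters. The dual family then consists of infinite series, for which we give a closed formula. At $q=0$ we lift the duality to a homological orthogonality between thin and thick Demazure modules for every symmetrizable Kac–Moody algebra. This orthogonality was known in finite type and in some affine types.

## 1. Introduction

### 1.1 Known results

The main theorem of [DL] is the identity $(U_v,\widehat U_{u\omega})_q=\delta_{u,v}$ for $GL_n$. The strongest related results I know are the following.

* **Finite root systems.** Orthogonality of non-symmetric Hall–Littlewood polynomials is a limit of Macdonald–Cherednik orthogonality [Ch, Mac]. See [BHMPS, §4.3] and [Ve] for direct treatments, and [BW] for a spin deformation in type $A$. The duality of Yang–Baxter bases of the Hecke algebra [LLT] was extended to all finite types in [NN].
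* **Infinite root systems.** Viswanath [Vi] constructed the *symmetric* Hall–Littlewood functions.
* **Homological duality at $q=0$.** In finite type this is due to van der Kallen [vdK]. For affine algebras at level one see [FKM, CK, Chi]. Kato [Ka2] proved it at all positive levels in types $A_\ell^{(1)},D_\ell^{(1)},E_\ell^{(1)},A_{2\ell-1}^{(2)},D_{\ell+1}^{(2)},E_6^{(2)},D_4^{(3)}$. His introduction suggests seeking a version for Kac–Moody algebras, and notes that one step of his proof fails for general affine algebras.

When the Weyl group is infinite, the longest element $\omega$ used in [DL] does not exist. The dual family therefore has to be constructed differently.

### 1.2 Notation

Let $\mathfrak g=\mathfrak n^-\oplus\mathfrak h\oplus\mathfrak n$ be a complex Kac–Moody algebra (we allow $\mathfrak{gl}_n$). It has simple roots $\alpha_i$, Weyl group $W$, root lattice $Q$, weight lattice $P$ and dominant weights $P_+$. Fix $\rho\in P$ with $\rho(\alpha_i^\vee)=1$ for all $i$. Write $\mu\le\nu$ if $\nu-\mu\in Q_+=\sum\mathbb N\alpha_i$. Let $\operatorname{ht}$ be the height on $Q$, and put $\operatorname{Inv}(x)=\{\beta>0:x^{-1}\beta<0\}$.

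For $\lambda\in P_+$, let $W_\lambda$ be its stabilizer, which may be infinite. Let $W^\lambda$ be the set of minimal representatives of $W/W_\lambda$. Each element of the integral Tits cone $\mathcal T=WP_+$ is uniquely $w\lambda$ with $\lambda\in P_+$ and $w\in W^\lambda$. We write $v\lambda\preceq w\lambda$ if $v\le w$ in the Bruhat order on $W^\lambda$; this implies $v\lambda\ge w\lambda$. Different orbits are incomparable under $\preceq$.

Take one indeterminate $q_\alpha$ for each $W$-orbit of real roots, and one more for all imaginary roots. Put $q_i=q_{\alpha_i}$, and let $k$ be the polynomial ring over $\mathbb Z$ in these indeterminates. Set
$$c_i(z)=\frac{1-q_i}{1-z},\qquad T_i=\frac{1-q_ie^{\alpha_i}}{1-e^{\alpha_i}}\,s_i-c_i(e^{\alpha_i}),\qquad T_i'=\frac{1-q_ie^{-\alpha_i}}{1-e^{-\alpha_i}}\,s_i-c_i(e^{-\alpha_i}).$$
These Demazure–Lusztig operators satisfy the braid relations and $(T_i+1)(T_i-q_i)=0$ [Lu]. For $GL_n$, $T_i$ is the operator of [DL], written on the left.

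Both $T_ie^\eta$ and $T_i'e^\eta$ are supported on the segment from $\eta$ to $s_i\eta$. So the operators act on two spaces:

* $\mathcal A=\bigoplus_{\nu\in\mathcal T}ke^\nu$;
* $\widehat{\mathcal A}$, the formal series over $k$ supported in a finite union of sets $\Pi(\lambda)=\{\eta:x\eta\le\lambda\text{ for all }x\in W\}\subset\mathcal T$, with $\lambda\in P_+$.

For a Laurent polynomial $f=\sum f_\eta e^\eta$ and a series $G=\sum G_\eta e^\eta$, put $[f,G]=\sum f_\eta G_\eta$. Define the pairing
$$\langle f,F\rangle=[f,\Delta F],\qquad \Delta=\prod_{\alpha>0}\left(\frac{1-e^{-\alpha}}{1-q_\alpha e^{-\alpha}}\right)^{\operatorname{mult}\alpha}.$$
The first family is
$$E_{w\lambda}=T_we^\lambda\qquad(\lambda\in P_+,\ w\in W^\lambda).$$

For the second, let $\mathcal H$ be the abstract Hecke algebra, with generators $\tau_i$. *In the formulas below the $\tau_i$ commute with exponentials.* Let $M_\lambda=\mathcal Hm_\lambda$ be the module induced from the character $\tau_j\mapsto q_j$ of the Hecke algebra of $W_\lambda$. It has basis $\tau_wm_\lambda$, $w\in W^\lambda$.

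For a reduced word $x=s_{i_1}\cdots s_{i_l}$, put $\beta_r=s_{i_1}\cdots s_{i_{r-1}}\alpha_{i_r}$, $q_x=q_{i_1}\cdots q_{i_l}$ and
$$R_i(z)=\frac{(1-z)\tau_i-(1-q_i)z}{1-q_iz},\qquad R_x=R_{i_1}(e^{-\beta_1})\cdots R_{i_l}(e^{-\beta_l}).$$
With $W_\lambda(q)=\sum_{y\in W_\lambda}q_y$, define series $F_\nu$ by
$$\mathbf F_\lambda:=\frac{1}{W_\lambda(q)\,\Delta}\sum_{x\in W}e^{x\lambda}R_x\,m_\lambda=\sum_{w\in W^\lambda}F_{w\lambda}\;\tau_wm_\lambda.\tag{1}$$
A priori their coefficients lie in $\hat k$, the ring of power series in the $q_\alpha$.

### 1.3 Results

**Theorem A.** *Let $\mathfrak g$ be any Kac–Moody algebra.*

1. *The $E_\nu$, $\nu\in\mathcal T$, form a basis of $\mathcal A$. Each $F_\nu$ lies in $\widehat{\mathcal A}$ and equals $e^\nu$ plus lower terms.*
2. *We have $\langle E_\eta,F_\nu\rangle=\delta_{\eta,\nu}$ for all $\eta,\nu\in\mathcal T$, and this characterizes $F_\nu$ in $\widehat{\mathcal A}$.*
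3. *We have $T_i'\mathbf F_\lambda=\tau_i\mathbf F_\lambda$ for all $i$.*
4. *The sum $\sum_{w\in W^\lambda}q_wF_{w\lambda}$ is the Hall–Littlewood function $P_\lambda=W_\lambda(q)^{-1}\sum_{x\in W}x(e^\lambda\Delta^{-1})$.*

Now specialize $k$ into a field $K$. For each $\lambda$ under consideration, choose any character $u=u_\lambda:Q\to K^\times$ such that $u(\beta)\neq1$ for all real roots $\beta$, and $q_ju(\alpha_j)=1$ whenever $s_j\lambda=\lambda$. Define Yang–Baxter elements by $Y_e(u)=1$ and
$$Y_{s_iw}(u)=\bigl(\tau_i+c_i(u(w^{-1}\alpha_i))\bigr)Y_w(u)\qquad(s_iw>w).$$
The vectors $y_w=Y_w(u)m_\lambda$, $w\in W^\lambda$, form a basis of $K\otimes M_\lambda$ by unitriangularity. Put $E^u_{w\lambda}=Y_w(u)e^\lambda$, where here $\tau_i$ acts as $T_i$. Define $F^u_{w\lambda}$ by $\mathbf F_\lambda=\sum_wF^u_{w\lambda}\,y_w$.

**Theorem B.** *We have $\langle E^u_\eta,F^u_\nu\rangle=\delta_{\eta,\nu}$. If $\nu=w\lambda$ with $w\in W^\lambda$, $\nu(\alpha_i^\vee)>0$ and $a=u(w^{-1}\alpha_i)$, then*
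$$E^u_{s_i\nu}=(T_i+c_i(a))E^u_\nu,\qquad F^u_\nu=(T_i'+c_i(a^{-1}))F^u_{s_i\nu}.$$
*If $W$ is finite, then $F^u_{w_0\lambda}=e^{w_0\lambda}$. The theorem of [DL] is the case $\mathfrak g=\mathfrak{gl}_n$ for one choice of the $u_\lambda$.*

For $\nu\in W\lambda$, let $v_\nu$ be an extremal vector of the integrable highest weight module $L(\lambda)$. The thin and thick Demazure modules and their slices are
$$D_\nu=U(\mathfrak n)v_\nu,\qquad D^\nu=U(\mathfrak n^-)v_\nu,\qquad A_\nu=D_\nu\Big/\sum_{\eta\prec\nu}D_\eta,\qquad A^\nu=D^\nu\Big/\sum_{\eta\succ\nu}D^\eta .$$
Let $\theta$ be the Chevalley involution. For a finite-dimensional weight $\mathfrak b$-module $M$ and a weight $\mathfrak b^-$-module $N$, put
$$\operatorname{Tor}_p(M,N)=H_p(\mathfrak n^-,{}^\theta M\otimes N)_0 .$$
The subscript $0$ denotes weight zero. The dual of this space is $\operatorname{Ext}^p_{(\mathfrak b^-,\mathfrak h)}(N,({}^\theta M)^*)$.

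**Theorem C.** *Let $\mathfrak g$ be symmetrizable and $\eta,\nu\in\mathcal T$.*

1. *$\operatorname{Tor}_p(D_\eta,D^\nu)$ is $\mathbb C$ if $p=0$ and $\nu\preceq\eta$, and is zero otherwise.*
2. *$\operatorname{Tor}_p(D_\eta,A^\nu)$ and $\operatorname{Tor}_p(A_\eta,D^\nu)$ are $\mathbb C$ if $p=0$ and $\eta=\nu$, and are zero otherwise.*
3. *At $q=0$ we have $E_\nu=\operatorname{ch}A_\nu$ and $F_\nu=\operatorname{ch}D^\nu$.*

**What is new.** To my knowledge, Theorems A and B are new for infinite $W$. The orthogonality in Theorem C goes beyond [Ka2] by covering all remaining affine types at every positive level, and all symmetrizable indefinite types. Its proof does not use the previously known cases. We do not treat the Macdonald or spin parameters available in finite type, nor Kato's branching rules between levels.

## 2. Two lemmas

**Lemma 1.** *$R_x$ and $Y_w(u)$ do not depend on the choice of reduced words.*

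*Proof.* Let $\mathbb F=\operatorname{Frac}k[P]$. By triangularity, the $T_w$ form a left $\mathbb F$-basis of $\mathbb F\rtimes W$. Hence $a\otimes\tau_w\mapsto aT_w$ is a bijection $\mathbb F\otimes\mathcal H\to\mathbb F\rtimes W$, which is left $\mathbb F$-linear and right $\mathcal H$-linear. For $\beta=x\alpha_i$, the definition of $T_i$ gives
$$xs_i=\frac{1-e^\beta}{1-q_ie^\beta}\bigl(xT_i+c_i(e^\beta)x\bigr).$$
So the preimage of $x$ is
$$\prod_{\beta\in\operatorname{Inv}(x)}\frac{1-e^\beta}{1-q_\beta e^\beta}\cdot\bigl(\tau_{i_1}+c_{i_1}(e^{\beta_1})\bigr)\cdots\bigl(\tau_{i_l}+c_{i_l}(e^{\beta_l})\bigr).$$
The ordered product therefore depends only on $x$. This proves the claim for $R_x$, because
$$R_i(e^{-\beta})=\frac{1-e^{-\beta}}{1-q_ie^{-\beta}}\bigl(\tau_i+c_i(e^\beta)\bigr).$$
For $Y_w(u)$, take $x=w^{-1}$, apply the anti-automorphism fixing the $\tau_i$, and specialize $e^\beta\mapsto u(\beta)$. ∎

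**Lemma 2.** *For $\nu\in W\lambda$, the difference $E_\nu-e^\nu$ is supported in $\{\eta\in\Pi(\lambda):\eta>\nu\}$. The $E_\nu$ form a basis of $\mathcal A$.*

*Proof.* Let $\Sigma_\nu$ be the convex hull of $\{\eta:\eta\preceq\nu\}$. We show by induction that $E_\nu$ is supported in $\Sigma_\nu\cap(\lambda+Q)$, with coefficient $1$ at $\nu$.

Suppose $\nu(\alpha_i^\vee)>0$. The polytope $\Sigma_{s_i\nu}$ is $s_i$-stable and contains $\Sigma_\nu$, so it contains the support of $T_iE_\nu=E_{s_i\nu}$. Its vertex $s_i\nu$ is not in $\Sigma_\nu$, so it arises only from $T_ie^\nu$, where it has coefficient $1$. This completes the induction.

The first claim follows, since every point of $\Sigma_\nu\cap(\lambda+Q)$ lies in $\Pi(\lambda)$ and is $\ge\nu$. The second follows by unitriangularity on the finite sets $\{\eta\in\Pi(\lambda):\eta\ge\nu\}$. ∎

## 3. Proof of Theorem A

Formula (1) has the form of Yang's vector-valued Bethe ansatz. We work over $\hat k$ and put $\mathbf G=\Delta\mathbf F_\lambda$.

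**Step 1: convergence.** On the eigenspaces $\tau_i=-1$ and $\tau_i=q_i$, the element $R_i(z)$ acts by $-1$ and $(q_i-z)/(1-q_iz)$ respectively. Write $x=x'y$ with $x'\in W^\lambda$ and $y\in W_\lambda$. Then
$$R_xm_\lambda=\prod_{\beta\in\operatorname{Inv}(y)}\frac{q_\beta-e^{-x'\beta}}{1-q_\beta e^{-x'\beta}}\cdot R_{x'}m_\lambda .$$
Let $\mathfrak a\subset\hat k[[e^{-\alpha_i}]]$ be the ideal generated by the $q_\alpha$ and the $e^{-\alpha_i}$. The displayed product lies in $\mathfrak a^{\ell(y)}$, and $e^{x\lambda-\lambda}\in\mathfrak a^{\ell(x')}$. So (1) converges $\mathfrak a$-adically.

Only finitely many $x'$ contribute to a given weight. Also, $\tau_wm_\lambda$ occurs in $R_{x'}m_\lambda$ only if $w\le x'$. Hence $F_\nu$ is supported in $\nu-Q_+$.

**Step 2: for $\mu\in P_+$ we have $[e^\mu,\mathbf G]=\delta_{\lambda,\mu}m_\lambda$.** Suppose $e^\mu$ occurs in $e^{x\lambda}R_x$. Then
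$$\mu=x\lambda-\sum_{\beta\in\operatorname{Inv}(x)}n_\beta\beta,\qquad n_\beta\ge0.$$
Since $x^{-1}\beta<0$ for these $\beta$, and $\lambda,\mu$ are dominant,
$$\lambda\le x^{-1}\mu\le\mu\le x\lambda\le\lambda .$$
Thus $\mu=\lambda$, $x\in W_\lambda$, and all $n_\beta$ vanish. The constant term of $R_x$ is $\tau_x$, and $\sum_{x\in W_\lambda}\tau_xm_\lambda=W_\lambda(q)m_\lambda$. This proves the claim.

**Step 3: for $f\in\mathcal A$ we have $[T_if,\mathbf G]=\tau_i[f,\mathbf G]$.** Abbreviate $s=s_i$, $q=q_i$ and $z=e^{-\alpha_i}$. Call a series *$i$-finite* if it has finite support on each line $\eta+\mathbb Z\alpha_i$.

If $sx>x$, then $R_{sx}=R_i(z)\,s(R_x)$, where $s$ acts on exponentials. Hence
$$\mathbf G=\mathbf B+R_i(z)\,s\mathbf B,\qquad \mathbf B=W_\lambda(q)^{-1}\sum_{sx>x}e^{x\lambda}R_xm_\lambda .$$
For these $x$ we have $\alpha_i\notin\operatorname{Inv}(x)$. So both $\mathbf B$ and $s\mathbf B$ are supported in $\lambda-Q_+$, and $\mathbf B$ is $i$-finite.

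Since $1+q$ is a unit of $\hat k$, we may decompose according to the eigenvalues $-1$ and $q$ of $\tau_i$:
$$\mathbf G^-=\mathbf B^--s\mathbf B^-,\qquad \mathbf G^+=\mathbf B^++\frac{q-z}{1-qz}\,s\mathbf B^+.\tag{2}$$
The definition of $T_i$ gives
$$T_i+1=(1+s)\circ\frac{1-qz}{1-z},\qquad T_i-q=\frac{z-q}{1-z}\,(1-s).$$
Thus $(T_i+1)f$ is $s$-invariant, and $[(T_i+1)f,\mathbf G^-]=0$.

Next, $(T_i-q)f=(z-q)h$, where $h=(f-sf)/(1-z)$ satisfies $sh=zh$. Put $g=(z^{-1}-q)\mathbf B^+$. Then
$$[(T_i-q)f,\mathbf G^+]=[h,(z^{-1}-q)\mathbf G^+]=[h,g-z^{-1}sg]=[h,g]-[sh,sg]=0 .$$
These two identities prove the claim.

Steps 2 and 3 together give
$$\langle T_ve^\mu,\mathbf F_\lambda\rangle=\delta_{\lambda,\mu}\,\tau_vm_\lambda\qquad(v\in W,\ \mu\in P_+).\tag{3}$$
Taking coordinates gives $\langle E_\eta,F_\nu\rangle=\delta_{\eta,\nu}$.

**Step 4: part (3) of the theorem.** Write $\Delta=\frac{1-z}{1-qz}\Delta_i$. The series $\Delta_i$ is $s$-invariant. So $\mathbf C=\Delta_i^{-1}\mathbf B$ and $s\mathbf C$ are supported in $\lambda-Q_+$, and $\mathbf C$ is $i$-finite. By (2),
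$$\mathbf F_\lambda^-=(1-qz)\frac{\mathbf C^--s\mathbf C^-}{1-z},\qquad \mathbf F_\lambda^+=(T_i+1)\mathbf C^+ .$$
Thus $\mathbf F_\lambda$ is $i$-finite, $s\mathbf F^+_\lambda=\mathbf F^+_\lambda$, and $(1-qz)s\mathbf F_\lambda^-=(z-q)\mathbf F_\lambda^-$. These combine to
$$(1-qz)\,s\mathbf F_\lambda=\bigl((1-z)\tau_i+1-q\bigr)\mathbf F_\lambda ,\tag{4}$$
which is the equation $T_i'\mathbf F_\lambda=\tau_i\mathbf F_\lambda$.

**Step 5: support.** We show by induction on $\ell(y)$ that $y\mathbf F_\lambda$ is supported in $\lambda-Q_+$. This holds for $y=e$. Assume it for $y$, and let $\beta=y\alpha_i>0$.

Applying $y$ to (4) shows that $(1-q_ie^{-\beta})\,ys_i\mathbf F_\lambda$ is supported in $\lambda-Q_+$. The series $ys_i\mathbf F_\lambda$ has finite support on each line $\eta+\mathbb Z\beta$. Its top term on such a line survives multiplication by $1-q_ie^{-\beta}$. So that term, and all terms below it, lie in $\lambda-Q_+$. This completes the induction, and $\mathbf F_\lambda$ is supported in $\Pi(\lambda)$.

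**Step 6: conclusion.** For $\eta\in\mathcal T$, Lemma 2 and (3) give $\langle e^\eta,F_\nu\rangle\in k$. This pairing is the coefficient of $e^\eta$ in $F_\nu$ plus a finite $k$-linear combination of coefficients at higher weights. Coefficients outside $\mathcal T$ vanish by Step 5. By downward induction all coefficients lie in $k$, so $F_\nu\in\widehat{\mathcal A}$. By Lemma 2 and Step 1, the coefficient of $e^\nu$ is $\langle E_\nu,F_\nu\rangle=1$.

If $0\ne F\in\widehat{\mathcal A}$ and $\eta$ is maximal in its support, then $\langle e^\eta,F\rangle\neq0$. This proves uniqueness, also after specializing the parameters.

Finally, apply the map $\tau_wm_\lambda\mapsto q_w$ to (1). It sends $R_xm_\lambda$ to
$$\prod_{\beta\in\operatorname{Inv}(x)}\frac{q_\beta-e^{-\beta}}{1-q_\beta e^{-\beta}}=\Delta\cdot x(\Delta^{-1}),$$
where $x(\Delta^{-1})$ is, as usual, re-expanded in negative roots. This proves part (4). ∎

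## 4. Proof of Theorem B

By (3), $\langle E^u_{v\mu},\mathbf F_\lambda\rangle=\delta_{\lambda,\mu}y_v$. This is the duality. The recursion for $E^u$ holds by definition.

To obtain the recursion for $F^u$, we compute $\tau_i$ in the basis $(y_w)$. Suppose first that $(w\lambda)(\alpha_i^\vee)=0$. Then $s_iw=ws_j$ and $w^{-1}\alpha_i=\alpha_j$ for some $s_j\in W_\lambda$. Since $c_j(q_j^{-1})=-q_j$, we get
$$(\tau_i-q_i)y_w=Y_{ws_j}(u)m_\lambda=0,$$
because $Y_{ws_j}(u)$ has the right factor $\tau_j-q_j$ by Lemma 1.

The other basis vectors come in pairs $y_w,y_{s_iw}$ with $s_iw>w$. Using $c_i(a)+c_i(a^{-1})=1-q_i$, we find
$$\tau_iy_w=y_{s_iw}-c_i(a)y_w,\qquad \tau_iy_{s_iw}=\bigl(q_i+c_i(a)c_i(a^{-1})\bigr)y_w-c_i(a^{-1})y_{s_iw}.$$
The coefficient of $y_{s_iw}$ in $T_i'\mathbf F_\lambda=\tau_i\mathbf F_\lambda$ is now the stated recursion.

If $W$ is finite, unitriangularity gives $F^u_{w_0\lambda}=F_{w_0\lambda}$. This equals $e^{w_0\lambda}$, because $w_0\lambda$ is the least element of $\Pi(\lambda)$.

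Finally, take $\mathfrak{gl}_n$. The scalar product of [DL] is $(f,g)_q=\langle f,w_0g\rangle$. Their Yang–Baxter factors $R_i(a,b)$ and $S_i(a,b)$ are $T_i+c_i(q^{b-a})$ and $T_i+c_i(q^{a-b})$. Let $u_0(\beta)=q^{\operatorname{ht}\beta}$, and let $w_\lambda$ be the longest element of $W_\lambda$. For $w\in W^\lambda$, their definitions read
$$\widehat U_{w\lambda}=Y_w(u_0^{-1})e^\lambda,\qquad U_{w\lambda}=\frac{Y_{ww_\lambda}(u_0)e^\lambda}{W_\lambda(q)}=Y_w(u_0\circ w_\lambda)e^\lambda .$$
The last equality uses $Y_{w_\lambda}(u_0)e^\lambda=W_\lambda(q)e^\lambda$.

Choose $u=u_0\circ w_\lambda$, so that $E^u_\nu=U_\nu$. We claim that $F^u_\nu=w_0\widehat U_{w_0\nu}$. The two sides agree at $\nu=w_0\lambda$. Let $\nu=w\lambda$ with $\nu(\alpha_i^\vee)>0$. The minimal representative for $w_0s_i\nu$ is $v=w_0s_iww_\lambda$, and $v^{-1}\alpha_{n-i}=w_\lambda w^{-1}\alpha_i$. Since $w_0T_{n-i}w_0=T_i'$, both sides satisfy the same recursion.

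Hence $(U_\eta,\widehat U_{w_0\nu})_q=\delta_{\eta,\nu}$, which is the theorem of [DL]. ∎

## 5. Homology of thick Demazure modules

From now on $\mathfrak g$ is symmetrizable. The key to Theorem C is a homological analogue of Step 2 above.

**Proposition 3.** *Let $\lambda\in P_+$, $w\in W$ and $\xi\in\lambda+Q$. If $\operatorname{ht}(\lambda-x^{-1}\xi)>0$ for all $x\ge w$, then $H_p(\mathfrak n^-,D^{w\lambda})_\xi=0$ for all $p$.*

We estimate weights of local cohomology along cells, an idea that goes back to Kempf [Ke] and Teleman [Te]. Here there are infinitely many cells, and we control the limit by a depth estimate on Richardson varieties.

### 5.1 Quoted results

Write $N^\vee$ for the restricted dual of a weight module $N$. For (G1) and (G2) see [K1], [Ka1, §1] and [Ku, Ch. VII–VIII].

**(G1)** Let $\mathbf X$ be Kashiwara's thick flag scheme, with base point $o$, and let $\mathbf U$ be the pro-unipotent group of $\mathfrak n^-$. Then $\mathbf X$ is the disjoint union of the cells $\mathbf C^x=\mathbf Uxo$. The reduced closure of $\mathbf C^w$ is $\mathbf X^w=\bigsqcup_{x\ge w}\mathbf C^x$. The affine open set $\mathbf O_x=x\mathbf Uo$ lies in $\bigcup_{y\le x}\mathbf C^y$.

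Let $C_x\cong\mathbb A^{\ell(x)}$ be the finite-dimensional Schubert cell, and $X_x$ its closure. The coordinates on $C_x$ have weights $-\beta$, $\beta\in\operatorname{Inv}(x)$. Let $\mathbf U^x$ be the group of $\mathfrak n^x=\mathfrak n^-\cap x\mathfrak n^-$; its coordinate ring is the polynomial ring $U(\mathfrak n^x)^\vee$. The action gives an isomorphism $\mathbf U^x\times C_x\cong\mathbf O_x$, taking $\mathbf U^x\times\{xo\}$ onto $\mathbf C^x$.

**(G2)** For $\kappa\in P_+$ there is a line bundle $\mathcal L_\kappa$ with $H^0(\mathbf X,\mathcal L_\kappa)=L(\kappa)^\vee$. Restriction to $H^0(X_v,\mathcal L_\kappa)$ is surjective. On $X_v$, the bundle $\mathcal L_\kappa$ is globally generated and $\mathcal L_\rho$ is ample. The section of $\mathcal L_\kappa$ of weight $-x\kappa$ is $\mathbf U^x$-invariant and nowhere zero on $\mathbf O_x$.

For $\kappa=\rho$, call this section $p_x$. Its non-vanishing locus is exactly $\mathbf O_x$, and
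$$H^0(\mathbf O_x,\mathcal L_\kappa)=\bigcup_np_x^{-n}L(\kappa+n\rho)^\vee .$$

**(G3)** (Kumar–Schwede [KS, §§3–5].) For $w\le v$, the reduced Richardson variety $Y=X_v^w=X_v\cap\mathbf X^w$ is irreducible and projective of dimension $\ell(v)-\ell(w)$. It has rational singularities, so it is normal and Cohen–Macaulay. For $\kappa\in P_+$ we have $H^{>0}(Y,\mathcal L_\kappa)=0$.

The reduced divisor $\partial Y=Y\setminus(C_v\cap\mathbf C^w)$ satisfies $K_Y+\partial Y\sim0$. There is an effective Cartier divisor $H$ such that $(Y,\partial Y-H/n)$ is klt for all large $n$. Letting $n\to\infty$ shows that $(Y,\partial Y)$ is log canonical.

**(G4)** (Ambro, Fujino; see [Fu, §2].) Let $(Y,B)$ be a projective log canonical pair and $Z$ a log canonical centre, for example a component of $B$ with coefficient $1$. If $\mathcal L$ is a line bundle with $\mathcal L-(K_Y+B)$ ample, then $H^0(Y,\mathcal L)\to H^0(Z,\mathcal L)$ is surjective.

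**(G5)** (Flenner, Watanabe [Fl, Wa].) Let $S$ be a finitely generated positively graded domain with $S_0=\mathbb C$ and with rational singularities. Then its local cohomology $H^b_{\mathfrak m}(S)$ at the vertex vanishes in positive degrees, for all $b$.

### 5.2 Approximation by Richardson varieties

Fix $w$, and put $\Gamma(\kappa)=(D^{w\kappa})^\vee$. A section in $L(\kappa)^\vee$ vanishes on $\mathbf X^w$ exactly when it vanishes on the dense orbit $\mathbf Uwo$, that is, when it annihilates $D^{w\kappa}$. So $\Gamma(\kappa)$ is the space of restrictions of $L(\kappa)^\vee$ to $\mathbf X^w$.

**Lemma 4.** *Fix $\kappa\in P_+$ and a weight $\chi$. For all sufficiently large $v$ in the Bruhat order, restriction $\Gamma(\kappa)_\chi\to H^0(X_v^w,\mathcal L_\kappa)_\chi$ is bijective.*

*Proof.* Let $y<y'\le v$ with $\ell(y')=\ell(y)+1$, and let $Y=X_v^y$. The divisor of $p_v$ on $Y$ is supported in $\partial Y$ and misses the point $vo\in X_v^{y'}$. For small rational $\varepsilon>0$, put $B=\partial Y-\varepsilon\operatorname{div}(p_v)$.

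By (G3), $(Y,B)$ is log canonical. The divisor $X_v^{y'}$ has coefficient $1$ in $B$, and $\mathcal L_\kappa-(K_Y+B)\equiv\mathcal L_\kappa+\varepsilon\mathcal L_\rho$ is ample. By (G4), sections of $\mathcal L_\kappa$ extend from $X_v^{y'}$ to $X_v^y$. A saturated chain from $e$ to $w$, together with (G2), now gives surjectivity for every $v\ge w$.

The points $\exp(t_1f_{i_1})\cdots\exp(t_rf_{i_r})wo$ lie in $\bigcup_vX^w_v$, and the corresponding vectors span $D^{w\kappa}$. So the kernels of the restriction maps have zero intersection. They decrease with $v$, the Bruhat order is directed, and $\Gamma(\kappa)_\chi$ is finite-dimensional. Hence they are eventually zero. ∎

### 5.3 Proof of Proposition 3

For a bounded complex $N$ of weight $\mathfrak b^-$-modules, let $\mathbb H^p(N)$ be the cohomology of the total Chevalley–Eilenberg complex
$$\operatorname{Hom}_{\mathfrak h}(\Lambda^\bullet\mathfrak n^-\otimes\mathbb C_{-\xi},N).$$
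Short exact sequences of complexes give long exact sequences, and there is a spectral sequence
$$\mathbb H^a(H^b(N))\Rightarrow\mathbb H^{a+b}(N).\tag{5}$$
The space $\mathbb H^p(\Gamma(\lambda))$ is dual to $H_p(\mathfrak n^-,D^{w\lambda})_\xi$. We show that it vanishes.

**Step 1: Čech complexes.** Consider the graded ring and graded module
$$\mathcal R=\bigoplus_{n\ge0}L(n\rho)^\vee,\qquad \mathcal M=\bigoplus_{n\ge0}\Gamma(\lambda+n\rho).$$
Enumerate $W=\{x_1,x_2,\dots\}$ by non-decreasing length. Let $\check C_r$ be the part of internal degree zero of
$$\mathcal M\otimes_{\mathcal R}\bigotimes_{j\le r}\bigl(\mathcal R\to\mathcal R[p_{x_j}^{-1}]\bigr).$$
Since $\mathfrak b^-$ acts by derivations, this is a complex of weight $\mathfrak b^-$-modules. We have $\check C_0=\Gamma(\lambda)$.

Write $x=x_r$. There is an exact sequence
$$0\to\check C'_r[-1]\to\check C_r\to\check C_{r-1}\to0,\tag{6}$$
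where $\check C_r'$ is the extended Čech complex of $\mathcal M[p_x^{-1}]_0$ with respect to the functions $p_{x_j}/p_x$, $j<r$. Moreover,
$$\mathcal M[p_x^{-1}]_0=H^0(\mathbf O_x\cap\mathbf X^w,\mathcal L_\lambda).$$
Indeed, the natural map is surjective by (G2), since $\mathbf O_x$ is affine. It is injective because a section on the reduced scheme $\mathbf X^w$ that vanishes on $\mathbf O_x\cap\mathbf X^w$ is killed by $p_x$.

**Step 2: $\mathbb H^*(\check C_r')=0$.** If $x\not\ge w$, the complex is zero. Suppose $x\ge w$. Then $\mathbf O_x\cap\mathbf X^w=\mathbf U^x\times Z$, where $Z=C_x\cap\mathbf X^w$ is an affine open subset of $X_x^w$.

The common zero set in $\mathbf O_x$ of the $p_{x_j}$, $j<r$, is $\mathbf C^x$. To see this, note that each $y<x$ is one of these $x_j$, and $p_y$ has no zero on $\mathbf C^y$. Conversely, each of these $p_{x_j}$ vanishes on $\mathbf C^x$, because $x_j\not\ge x$.

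So the functions $p_{x_j}/p_x$ and the coordinates of $C_x$ generate ideals with the same radical. (The Nullstellensatz applies, as only finitely many variables occur.) The extended Čech complex on the union of the two lists maps equivariantly and quasi-isomorphically onto the complex of each list. Therefore, as $(\mathfrak h\oplus\mathfrak n^x)$-modules,
$$N:=H^b(\check C_r')\cong\mathbb C[\mathbf U^x]\otimes V\otimes\mathbb C_{-x\lambda},\qquad V=H^b_{\mathfrak m}(\mathbb C[Z]),$$
with $\mathfrak n^x$ acting on the first factor.

Both $-\operatorname{ht}$ and $d(\zeta):=\operatorname{ht}(x^{-1}\zeta)$ are positive on the weights $-\beta$, $\beta\in\operatorname{Inv}(x)$. So both define positive gradings of $\mathbb C[Z]$. This has two consequences.

* By (G3) and (G5), $V_\zeta=0$ whenever $d(\zeta)>0$.
* Since $V$ is Artinian, the heights of its weights are bounded below. Hence $N$ is the weight module coinduced from the $\mathfrak h$-module $V\otimes\mathbb C_{-x\lambda}$.

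By Shapiro's lemma, the complex $\operatorname{Hom}_{\mathfrak h}(\Lambda^\bullet\mathfrak n^x\otimes\mathbb C_\chi,N)$ has cohomology $V_{\chi+x\lambda}$, concentrated in degree zero.

The quotient $\mathfrak n^-/\mathfrak n^x$ is finite-dimensional, with weights $-\beta$ for $\beta\in\operatorname{Inv}(x)$. Take the Hochschild–Serre filtration for the subalgebra $\mathfrak n^x$, and refine it by composition series of the modules $\Lambda^j(\mathfrak n^-/\mathfrak n^x)$. This gives a finite filtration of the complex computing $\mathbb H^*(N)$. Its quotients are shifts of the complexes just considered, with $\chi=-\xi-\sigma$ and $\sigma$ a sum of distinct elements of $\operatorname{Inv}(x)$. By hypothesis,
$$d(x\lambda-\xi-\sigma)=\operatorname{ht}(\lambda-x^{-1}\xi)+d(-\sigma)>0 .$$
So all these quotients are acyclic, and $\mathbb H^*(N)=0$. By (5), $\mathbb H^*(\check C'_r)=0$. Then (6) gives
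$$\mathbb H^p(\Gamma(\lambda))\cong\mathbb H^p(\check C_r)\qquad\text{for all }p,r.\tag{7}$$

**Step 3: depth.** Given $m$, choose $r$ so that $\{x_1,\dots,x_r\}=\{x:\ell(x)\le m\}$. We claim that
$$H^b(\check C_r)=0\qquad\text{for }b\le m-\ell(w).\tag{8}$$

The complex $\check C_r$ is the direct limit of the Koszul cochain complexes $K_n$ on $p_{x_1}^n,\dots,p_{x_r}^n$. The term $K_n^b$ is a finite sum of weight shifts of $\Gamma(\lambda+bn\rho)$. It suffices to prove (8) for one weight component of one $K_n$.

By Lemma 4, for large $v$ this component is a weight component of the complex of global sections of
$$\mathcal K:\quad\mathcal L_\lambda\to\mathcal L_{\lambda+n\rho}^{\oplus r}\to\mathcal L_{\lambda+2n\rho}^{\oplus\binom r2}\to\cdots$$
on $Y=X_v^w$. The common zero set of the $p_{x_j}$ on $Y$ lies in the union of the $X_v^x$ with $\ell(x)>m$. It is therefore empty or of codimension greater than $m-\ell(w)$.

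Since $Y$ is Cohen–Macaulay, the Koszul complex of sheaves $\mathcal K$ is exact in degrees $\le m-\ell(w)$. Its hypercohomology thus vanishes in these degrees. Its terms have no higher cohomology by (G3), so its global sections compute this hypercohomology. This proves (8).

Given $p$, take $m\ge p+\ell(w)$. Then (5) and (8) give $\mathbb H^p(\check C_r)=0$, and (7) finishes the proof. ∎

## 6. Proof of Theorem C

We use two standard facts about Demazure modules.

**(D1)** (String property [K2, §§3–4].) Let $\nu(\alpha_i^\vee)\ge0$. Then $D_\nu\subset D_{s_i\nu}$ and $D^{s_i\nu}\subset D^\nu$, and the larger modules are stable under $e_i$ and $f_i$. All four modules are spanned by subsets of the global basis. Each $i$-string of the larger crystal either lies in the smaller one, or meets it in exactly one element. That element is the highest in the thin case and the lowest in the thick case.

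**(D2)** ([K2], [Ka1, Theorem C]; see also [Ka2, §1.2].) For a Bruhat upper set $S\subset W\lambda$, put $D^S=\sum_{\nu\in S}D^\nu$. Then $D^S\cap D^{S'}=D^{S\cap S'}$. In particular, $D^S/D^{S\setminus\{\nu\}}\cong A^\nu$ when $\nu$ is minimal in $S$. The analogous statements hold for thin modules and lower sets.

**Lemma 5.** *Suppose $\eta(\alpha_i^\vee)\ge0$ and $\nu(\alpha_i^\vee)\ge0$. Then the inclusions induce isomorphisms*
$$\operatorname{Tor}_*(D_{s_i\eta},D^{s_i\nu})\cong\operatorname{Tor}_*(D_{s_i\eta},D^\nu)\cong\operatorname{Tor}_*(D_\eta,D^\nu).$$

*Proof.* We must show that $H_*(\mathfrak n^-,J\otimes N)_0=0$ for the two pairs
$$(J,N)=\bigl({}^\theta D_{s_i\eta},\ D^\nu/D^{s_i\nu}\bigr)\quad\text{and}\quad\bigl(D^\nu,\ {}^\theta(D_{s_i\eta}/D_\eta)\bigr).$$
Let $\mathfrak l=\mathfrak h+\mathbb Ce_i+\mathbb Cf_i$. As $(\mathfrak h+\mathbb Cf_i)$-modules, $J$ and $\mathfrak n^-/\mathbb Cf_i$ are restrictions of direct sums of finite-dimensional $\mathfrak l$-modules.

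On the global basis, $e_i$ and $f_i$ act by nonzero multiples of the crystal operators, modulo longer strings. So by (D1), $N$ is a direct sum of finite-dimensional $(\mathfrak h+\mathbb Cf_i)$-modules, each filtered by strings with their lowest vector removed. Such a truncated string is $V\otimes\mathbb C_\rho$ for a finite-dimensional $\mathfrak l$-module $V$.

By the Hochschild–Serre filtration for the subalgebra $\mathbb Cf_i$, it suffices to prove $H_*(\mathbb Cf_i,V\otimes\mathbb C_\rho)_0=0$ for every finite-dimensional $\mathfrak l$-module $V$. The complex in question is
$$f_i:V_{\alpha_i-\rho}\to V_{-\rho}.$$
It goes from $\mathfrak{sl}_2$-weight $1$ to weight $-1$, so it is bijective. ∎

**Proof of (1).** Let $\nu\in W\lambda$. First suppose that $\eta$ is dominant. Then
$$\operatorname{Tor}_p(D_\eta,D^\nu)=H_p(\mathfrak n^-,D^\nu)_\eta .$$
The chain complex is zero unless $\eta\le\nu$, and $\nu\le\lambda$ always holds. If $\eta=\nu=\lambda$, the complex is $\mathbb C$ in degree zero. In the remaining case, $x^{-1}\eta\le\eta<\lambda$ for all $x$, and Proposition 3 gives the vanishing.

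If $\eta$ is not dominant, choose $i$ with $\eta(\alpha_i^\vee)<0$. Let $\nu'\in\{\nu,s_i\nu\}$ satisfy $\nu'(\alpha_i^\vee)\ge0$. Lemma 5 gives
$$\operatorname{Tor}_*(D_\eta,D^\nu)\cong\operatorname{Tor}_*(D_{s_i\eta},D^{\nu'}).$$
By the lifting property of the Bruhat order, $\nu\preceq\eta$ if and only if $\nu'\preceq s_i\eta$. Induction on $\eta$ proves (1).

**Proof of (2).** The contravariant form is a $\mathfrak g$-invariant functional on ${}^\theta L(\lambda)\otimes L(\lambda)$. It is nonzero on $v_\zeta\otimes v_\zeta$ for every $\zeta\in W\lambda$. So for $\nu\preceq\zeta\preceq\eta$, the class of this vector spans $\operatorname{Tor}_0(D_\eta,D^\nu)$. Taking $\zeta=\eta$ and $\zeta=\nu$, part (1) gives
$$\operatorname{Tor}_*(D_\eta,D^\nu/D^\eta)=0=\operatorname{Tor}_*(D_\eta/D_\nu,D^\nu)\qquad(\nu\preceq\eta).\tag{9}$$

Fix $\eta$. Call a module *negligible* if it has no weight $\ge\eta$. Its chain complex against $D_\eta$ is then zero. The module $D^\nu$ is negligible unless $\nu\ge\eta$, and each orbit contains only finitely many such $\nu$. We prove that $\operatorname{Tor}_*(D_\eta,A^\nu)=0$ for $\nu\neq\eta$ by downward Bruhat induction on this finite set.

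Put $N=D^\nu$ if $\nu\not\preceq\eta$, and $N=D^\nu/D^\eta$ if $\nu\prec\eta$. By (1) and (9), $\operatorname{Tor}_*(D_\eta,N)=0$. By (D2), the kernel of $N\to A^\nu$ has a finite filtration whose quotients are negligible or of the form $A^\zeta$ with $\zeta\succ\nu$ and $\zeta\ne\eta$. These have vanishing Tor by induction, so $A^\nu$ does too. The same filtration for $N=D^\eta$ gives $\operatorname{Tor}_*(D_\eta,A^\eta)\cong\operatorname{Tor}_*(D_\eta,D^\eta)$.

For the other pair, fix $\nu$ and use upward induction on $\eta\neq\nu$. Put $M=D_\eta$ if $\nu\not\preceq\eta$, and $M=D_\eta/D_\nu$ if $\nu\prec\eta$. By (1) and (9), $\operatorname{Tor}_*(M,D^\nu)=0$. The kernel of $M\to A_\eta$ is filtered by modules $A_\zeta$ with $\zeta\prec\eta$ and $\zeta\neq\nu$. Hence $\operatorname{Tor}_*(A_\eta,D^\nu)=0$. As before, it follows that $\operatorname{Tor}_*(A_\nu,D^\nu)\cong\operatorname{Tor}_*(D_\nu,D^\nu)$.

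**Proof of (3).** At $q=0$, $T_i+1$ is the Demazure operator. The Demazure character formula [Ku, §8.2] therefore reads $\operatorname{ch}D_\eta=\sum_{\zeta\preceq\eta}E_\zeta|_{q=0}$. With (D2), this gives $\operatorname{ch}A_\eta=E_\eta|_{q=0}$.

Taking Euler characteristics in (2) gives
$$\langle E_\eta,\operatorname{ch}D^\nu\rangle|_{q=0}=\sum_p(-1)^p\dim\operatorname{Tor}_p(A_\eta,D^\nu)=\delta_{\eta,\nu}.$$
Since $\operatorname{ch}D^\nu$ is supported in $\Pi(\lambda)$, the uniqueness in Step 6 of §3 gives $\operatorname{ch}D^\nu=F_\nu|_{q=0}$. ∎
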